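\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{The $(s,s+d,\dots,s+pd)$-core partitions and the rooted closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cho, Huh, and Sohn that counts $(s,s+d,\dots,s+pd)$-core partitions by rational Motzkin paths and by a closed formula. The proof consists of one bijection and one coefficient extraction. It needs no cycle lemma and no cyclic pattern avoidance, and it treats all $p\geq2$ and all terms of the formula together. It also shows that the $k$th term of the formula counts the cores with exactly $k$ hooks of length $d$.
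\end{abstract}

\begin{keyword}
simultaneous core partitions \sep rational Motzkin paths \sep beta-sets \sep hook lengths

\MSC[2020] 05A17 \sep 05A19
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\la=(\la_1,\dots,\la_m)$ be a partition, possibly empty, drawn as a Young diagram with $\la_i$ boxes in the $i$th row from the top. The \emph{hook length} of a box counts the box itself, the boxes to its right in its row, and the boxes below it in its column. The hook lengths $\la_i+m-i$ of the first column form the \emph{beta-set} $\beta(\la)$. When none of $t_1,\dots,t_q$ occurs as a hook length, $\la$ is called a \emph{$(t_1,\dots,t_q)$-core}. For instance, $(2,1,1)$ has hook lengths $4,2,1,1$, so it is a $(3,5,7)$-core, and its beta-set is $\{4,2,1\}$.

The enumeration of simultaneous cores goes back to Anderson.

\begin{thm}\cite[Theorem 1]{Anderson}\label{thm:Anderson}
If $s$ and $t$ are coprime positive integers, then there are $\frac{1}{s+t}\binom{s+t}{s}$ partitions that are $(s,t)$-cores.
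\end{thm}

Several authors went on to moduli in arithmetic progression. Yang-Zhong-Zhou \cite{YZZ} counted $(s,s+1,s+2)$-cores by Motzkin numbers, and Amdeberhan-Leven \cite{AL} counted $(s,s+1,\dots,s+p)$-cores by generalized Dyck paths. Wang allowed an arbitrary common difference.

\begin{thm}\cite[Theorem 1.6]{Wang}
If $s$ and $d$ are coprime positive integers, then the $(s,s+d,s+2d)$-cores are counted by
\[
\frac{1}{s+d}\sum_{k=0}^{\lfloor s/2\rfloor}\binom{s+d}{k,k+d,s-2k}\,.
\]
\end{thm}

Baek-Nam-Yu \cite{BNY} settled progressions of four terms by the lattice point method of Johnson \cite{Johnson}, and Cho-Huh-Sohn \cite{CHS} settled progressions of any length. Keith-Nath-Sellers \cite{KNS} later used the latter result to study infinite progressions.

To state it, we identify words in the letters $U,F,D$ with paths having steps $U=(1,1)$, $F=(1,0)$, and $D=(1,-1)$. Such a path from $(0,0)$ to $(s+d,-d)$ is a \emph{rational Motzkin path of type $(s+d,-d)$} if it never goes below the line through its endpoints. Given $p\geq2$, we call the words $UF^iU$ with $0\leq i\leq p-3$ \emph{forbidden}, and we call a path \emph{admissible} if no stretch of consecutive steps is a forbidden word. For $p=2$ every path is admissible.

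\begin{thm}\cite[Theorem 1.5]{CHS}\label{thm:main}
Suppose that $s$ and $d$ are coprime positive integers and $p\geq2$. Then the $(s,s+d,\dots,s+pd)$-cores are equinumerous with the admissible rational Motzkin paths of type $(s+d,-d)$, and both are counted by
\[
\frac{1}{s+d}\binom{s+d}{d}+\sum_{k=1}^{\lfloor s/2\rfloor}\sum_{\ell=0}^{r}\frac{1}{k+d}\binom{k+d}{k-\ell}\binom{k-1}{\ell}\binom{s+d-\ell(p-2)-1}{2k+d-1}\,.
\]
Here $r=\min(k-1,\lfloor (s-2k)/(p-2)\rfloor)$, which is read as $k-1$ when $p=2$.
\end{thm}

In this paper we give a simpler proof of Theorem \ref{thm:main}. The idea is to read the denominator $k+d$ from the partition itself. It is the number of maximal progressions of difference $d$ in the set of nonnegative integers outside $\beta(\la)$. We mark one of these progressions and translate the set so that the marked progression starts at $0$. The marked cores then correspond to arbitrary admissible paths from $(0,0)$ to $(s+d,-d)$ that end with $D$. These paths have no boundary line to respect, and they split into independent blocks.

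The correspondence extends the map of Cho-Huh-Sohn, and it uses the labels of their $(s+d,d)$-abacus, continued over the whole plane. Complements of beta-sets are familiar as numerical sets (see \cite{CHK}). For two moduli, counting such sets up to translation appears in Beauville \cite[Section 4]{Beauville}, and periodic boundary paths of shifted beta-sets appear in Fayers \cite[Section 4.2]{Fayers}.

Section \ref{sec:2} contains the whole proof. Section \ref{sec:3} identifies $k$ as the number of hooks of length $d$, and Section \ref{sec:4} compares the proof with the earlier ones.

\section{Counting $(s,s+d,\dots,s+pd)$-core partitions by translation}\label{sec:2}

We fix $s$, $d$, and $p$ as in Theorem \ref{thm:main} and put $n=s+d$. From here on, a \emph{core} is an $(s,s+d,\dots,s+pd)$-core.

\subsection{Closed sets and their heads}

Call a set of integers \emph{proper} if it is bounded below and contains all sufficiently large integers. For a partition $\la$, let $A(\la)=\{0,1,2,\dots\}\setminus\beta(\la)$. We need one classical fact about partitions, and we recall its proof.

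\begin{lem}\cite[Section 2.7]{JK}\label{lem:hook}
The map $\la\mapsto A(\la)$ is a bijection from partitions to proper sets with minimum $0$. For $t\geq1$, the number of boxes of $\la$ with hook length $t$ is the number of $a\in A(\la)$ such that $a+t\notin A(\la)$.
\end{lem}

\begin{proof}
Follow the southeast boundary of the diagram from its bottom left corner to its top right corner, and then continue east forever. Number the unit steps $0,1,2,\dots$. The north steps are numbered by $\beta(\la)$ and the east steps by $A(\la)$. Every walk that starts east and has finitely many north steps comes from exactly one partition. Boxes correspond to pairs consisting of an east step $a$, at the foot of the column, and a later north step $b$, at the end of the row. The hook length of the box is $b-a$.
\end{proof}

\begin{defn}
A proper set $A$ is \emph{closed} if $A+(s+id)\subseteq A$ for $0\leq i\leq p$. A \emph{head} of $A$ is an element $a\in A$ with $a-d\notin A$. We say that $A$ is \emph{rooted} if $0$ is one of its heads.
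\end{defn}

By Lemma \ref{lem:hook}, the cores correspond to the closed sets with minimum $0$. These sets are rooted, but a rooted set may also contain negative integers.

\subsection{Rooted closed sets and admissible paths}

\begin{prop}\label{prop:bij}
There is a bijection $A\mapsto P$ from the rooted closed sets to the admissible paths from $(0,0)$ to $(n,-d)$ that end with $D$. The number of heads of $A$ is the number of $D$'s in $P$. Moreover, $\min A=0$ if and only if $P$ is a rational Motzkin path.
\end{prop}

\begin{proof}
Give the point $(x,y)\in\Z^2$ the label $dx+ny$. The labels are invariant under the shift by $(n,-d)$, and each column lists a residue class modulo $n$ in increasing order. Since $\gcd(d,n)=1$, every integer occurs exactly once in the columns $1\leq x\leq n$. Therefore the rule
\[
dx+ny\in A\iff y\geq f(x)
\]
is a bijection between the proper sets $A$ with $A+n\subseteq A$ and the functions $f:\Z\to\Z$ with $f(x+n)=f(x)-d$. Moving from $(x,y)$ to $(x+i-1,y+1)$ adds $s+id$ to the label. Hence $A$ is closed if and only if
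\[
f(x+j)\leq f(x)+1\qquad\text{for all $x\in\Z$ and $-1\leq j\leq p-1$.}
\]

The cases $j=\pm1$ say that the graph of $f$ is a path with steps $U,F,D$. Given this, the remaining cases say that no stretch of at most $p-1$ steps rises by more than $1$. A forbidden word is a stretch violating this condition. Conversely, a violating stretch has two $U$'s with no $D$ between them, so it contains a forbidden word. Thus $A$ is closed if and only if the graph of $f$ is an admissible path.

For closed $A$, the label of $(x,y)$ is a head if and only if $f(x)\leq y<f(x-1)$, that is, if and only if a step $D$ of the graph ends at $(x,y)$. So $A$ is rooted exactly when the graph is $\cdots PPP\cdots$ for a path $P$ from $(0,0)$ to $(n,-d)$ that ends with $D$, and then the heads correspond to the $D$'s of $P$. Forbidden words contain no $D$, so for any $P$ ending with $D$, the path $\cdots PPP\cdots$ is admissible if and only if $P$ is. This gives the bijection.

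Finally, $\min A$ is the least label on $P$. It equals $0$ if and only if $P$ never goes below the line $dx+ny=0$.
\end{proof}

\begin{example}
Let $(s,d,p)=(3,2,2)$ and $\la=(2,1,1)$. The set $A=A(\la)=\{0,3,5,6,7,\dots\}$ has heads $0$, $3$, and $6$. Its rooted translates $A$, $A-3$, and $A-6$ correspond to $UFDDD$, $DUFDD$, and $DDUFD$. Each word can be read from Figure \ref{fig:path} by taking five steps from the relevant head.
\end{example}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[x=1cm,y=.6cm]
\draw[thick] (-1,1)--(0,0)--(1,1)--(2,1)--(3,0)--(4,-1)--(5,-2)--(6,-1)--(7,-1)--(8,-2)--(9,-3);
\foreach \x in {-1,...,9}{
  \foreach \y in {-3,...,2}{
    \pgfmathtruncatemacro{\lab}{2*(\x)+5*(\y)}
    \node[fill=white,inner sep=1.5pt] at (\x,\y) {\small$\lab$};
  }
}
\foreach \x/\y in {0/0,3/0,4/-1,5/-2,8/-2,9/-3}{
  \node[draw,minimum size=12pt] at (\x,\y) {};
}
\end{tikzpicture}
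\caption{The graph of $f$ for the $(3,5,7)$-core $(2,1,1)$, with the heads boxed}\label{fig:path}
\end{figure}

A path from $(0,0)$ to $(n,-d)$ with $k$ steps $U$ has $k+d$ steps $D$ and $s-2k$ steps $F$. Hence every rooted closed set has $k+d$ heads for some $0\leq k\leq\lfloor s/2\rfloor$. Let $N_k$ be the number of cores $\la$ for which $A(\la)$ has $k+d$ heads. As usual, $\binom{-1}{0}=1$.

\begin{prop}\label{prop:count}
For $0\leq k\leq\lfloor s/2\rfloor$, we have
\[
N_k=\frac{1}{k+d}\sum_{\substack{0\leq\ell\leq k\\ \ell(p-2)\leq s-2k}}\binom{k+d}{k-\ell}\binom{k-1}{\ell}\binom{s+d-\ell(p-2)-1}{2k+d-1}\,.
\]
\end{prop}

\begin{proof}
Translating a closed set gives a closed set and translates its heads. So the rooted closed sets are exactly the sets $A=A(\la)-a$, where $\la$ is a core and $a$ is a head of $A(\la)$. The pair $(\la,a)$ is determined by $A$, since $a=-\min A$. By Proposition \ref{prop:bij}, it follows that $(k+d)N_k$ counts the admissible words that end with $D$ and have $k$ letters $U$, $k+d$ letters $D$, and $s-2k$ letters $F$.

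Cutting after each $D$, we see that an admissible word ending with $D$ is an arbitrary sequence of blocks
\[
F^{e_0}UF^{e_1}\cdots UF^{e_b}D,\qquad b\geq0,\quad e_0,e_b\geq0,\quad e_1,\dots,e_{b-1}\geq p-2.
\]
If $u$ marks $U$ and $z$ marks $F$, then the generating function of one block is
\[
B=\frac{1}{1-z}+\sum_{b\geq1}\frac{u^bz^{(b-1)(p-2)}}{(1-z)^{b+1}}=\frac{1}{1-z}\left(1+\frac{u}{1-z-uz^{p-2}}\right),
\]
and $(k+d)N_k=[u^kz^{s-2k}]\,B^{k+d}$. By the binomial theorem,
\[
[u^k]\,B^{k+d}=\frac{1}{(1-z)^{k+d}}\sum_{\ell=0}^{k}\binom{k+d}{k-\ell}\,[u^\ell]\,\frac{1}{(1-z-uz^{p-2})^{k-\ell}}
=\sum_{\ell=0}^{k}\binom{k+d}{k-\ell}\binom{k-1}{\ell}\frac{z^{\ell(p-2)}}{(1-z)^{2k+d}}\,.
\]
Taking the coefficient of $z^{s-2k}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A rational Motzkin path of type $(n,-d)$ ends with $D$, because its height at $x=n-1$ is at least $-d+d/n>-d$. So Proposition \ref{prop:bij}, restricted to the sets with minimum $0$, is a bijection from the cores to the admissible rational Motzkin paths. Their number is $\sum_kN_k$. Proposition \ref{prop:count} gives $N_0=\frac1d\binom{s+d-1}{d-1}=\frac{1}{s+d}\binom{s+d}{d}$. For $k\geq1$ the term $\ell=k$ vanishes, which leaves the range $0\leq\ell\leq r$.
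\end{proof}

\section{The $(s,s+d,\dots,s+pd)$-core partitions with $k$ hooks of length $d$}\label{sec:3}

The same proof gives a meaning to each term of the formula.

\begin{cor}\label{cor:hooks}
For $0\leq k\leq\lfloor s/2\rfloor$, the number of $(s,s+d,\dots,s+pd)$-cores with exactly $k$ boxes of hook length $d$ is the number $N_k$ of Proposition \ref{prop:count}.
\end{cor}

\begin{proof}
Split $A(\la)$ into maximal arithmetic progressions of difference $d$. Their first elements are the heads. Exactly $d$ of the progressions are infinite, one in each residue class modulo $d$. The finite ones end at the elements $a\in A(\la)$ with $a+d\notin A(\la)$. By Lemma \ref{lem:hook}, the number of heads therefore exceeds the number of boxes of hook length $d$ by exactly $d$.
\end{proof}

The boxes of hook length $1$ are the corners. So for $d=1$, Corollary \ref{cor:hooks} is the enumeration by corners in \cite[Theorem 3.4]{CHS}, which answered a question of Huang-Wang \cite{HW}. For $k=0$ it counts the $(s,d)$-cores, since by Lemma \ref{lem:hook} an $(s,d)$-core is an $(s+id)$-core for every $i\geq0$. Thus the first term in Theorem \ref{thm:main} recovers Theorem \ref{thm:Anderson}, which we did not use.

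\section{Concluding remarks}\label{sec:4}

In \cite{CHS}, the construction of the path (Lemma 2.5 and Proposition 2.7) is followed by three further results. The first is a cycle lemma for paths of rational slope (Lemma 2.9). The second is a count of unrestricted paths, which covers $p=2$ and $k=0$ (Proposition 2.11). The third is a count of paths that avoid the forbidden words cyclically, obtained by deleting the flat steps, sorting by the number of occurrences of $UU$, and solving three composition problems (Proposition 2.12). The route of \cite[Section 5]{BNY} uses Johnson's changes of coordinates and an orbit-counting lemma. It also leads to a count with cyclic constraints, which is carried out there for $p=2$ and $p=3$.

Here Proposition \ref{prop:count} alone replaces those three results. This is possible because Proposition \ref{prop:bij} is stated for all rooted closed sets, which is no harder than treating the sets with minimum $0$. A change of root does rotate the word, but no property of rotations has to be proved: the division by $k+d$ rests only on the fact that a proper set has exactly one translate with minimum $0$.

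\end{document}
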